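# Line schemes of quantum projective 3-spaces and elliptic functions of degree eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Smith proved that the line scheme of an exotic elliptic algebra is a union of three elliptic curves and four conics. We construct a larger class of four-dimensional regular algebras from degree 8 maps $f:X\to\mathbb P^1$, with $X$ elliptic. For each of them the line scheme is the curve of pairs of points in a fibre of $f$. The Chirvasitu–Smith theorem is the case where $f$ is Galois with group $(\mathbb Z/2)^3$. In characteristic zero the construction gives two eight-dimensional components of the moduli space of regular algebras. One contains the two-parameter exotic family. The general member of the other has twenty distinct points and a smooth irreducible line scheme of genus 21.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $\ne2$. Modules are graded right modules unless stated otherwise. A *quantum $\mathbb P^3$* is a noetherian Koszul domain with Hilbert series $(1-t)^{-4}$ that is Artin–Schelter (AS) regular, Auslander-regular and Cohen–Macaulay. Its *line scheme* $\mathbb L\subset G(2,4)\subset\mathbb P^5$ parametrizes the cyclic modules with Hilbert series $(1-t)^{-2}$.

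### 1.1. Known results

The *exotic elliptic algebras* [CS1, D] have generators $y_0,\dots,y_3$ and relations
$$[y_0,y_i]=\alpha_i[y_j,y_k],\qquad \{y_0,y_i\}=\{y_j,y_k\}.\tag{1}$$
Here $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, braces are anticommutators, $\alpha_i\notin\{0,\pm1\}$, and $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$.

The main theorem of [CS2] says that, in characteristic $\neq2,3$, their line scheme is the reduced union of three disjoint quartic elliptic curves and four disjoint conics. Each conic meets each elliptic curve twice. The proof uses a computer calculation of Tomlin.

Chandler–Vancliff [CV] and Tomlin–Vancliff [TV] computed one-dimensional line schemes for two other families, and both are reducible. In [CV] it is conjectured that the line scheme of the most generic quadratic quantum $\mathbb P^3$ is a union of two spatial and four planar elliptic curves. Chirvasitu, Smith and Vancliff [CSV] proved that one-dimensional line schemes have degree 20 and form a flat family. I know of no earlier quantum $\mathbb P^3$ whose line scheme is a smooth curve.

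Many components of the moduli space have been identified by computer in [BILN] and [I]. The classification in [I] is complete when the Nakayama automorphism has distinct eigenvalues.

### 1.2. New results

A **datum** $(X,L,\sigma,W)$ consists of:

- a smooth projective curve $X$ of genus one and an automorphism $\sigma$ of $X$;
- a line bundle $L$ of degree 4 such that $L':=\sigma^*L\not\cong L$;
- a two-dimensional base-point-free subspace $W\subset H^0(H)$, where $H=L\otimes L'$, such that $\sigma$ preserves the pencil of divisors $|W|$.

Let $f:X\to\mathbb P^1$ be the degree 8 map defined by $W$. Put $V=H^0(L)^*$. The surjection $s\otimes t\mapsto s\cdot\sigma^*t$ from $V^*\otimes V^*$ to $H^0(H)$ embeds $H^0(H)^*$ in $V\otimes V$. Define
$$R=W^\perp\subset H^0(H)^*\subset V\otimes V,\qquad A=k\langle V\rangle/(R).$$
Thus $A$ has four generators and six relations.

For $D$ in the symmetric square $S^2X$, put $Q_D=H^0(L(-D))^\perp\subset V$. Let $C_f\subset S^2X$ be the divisor defined by the determinant of $W\to H^0(H|_D)$. Its points are the divisors $D$ contained in a fibre of $f$.

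**Theorem A.** *For every datum the following hold.*

1. *$A$ is a quantum $\mathbb P^3$, and it determines the datum up to isomorphism.*
2. *The assignment $D\mapsto A/Q_DA$ gives an isomorphism of schemes $C_f\cong\mathbb L$.*
3. *$\mathbb L$ is a reduced connected curve of degree 20 and arithmetic genus 21. It is singular at $D$ if and only if $2D$ is contained in a fibre of $f$. Its components correspond to the monodromy orbits on the 28 pairs of points in a general fibre. There are at most seven components, with equality exactly when $f$ is Galois with group $(\mathbb Z/2)^3$.*
4. *Point modules correspond to the divisors $Z\in|L|$ contained in a fibre of $f$. The line $D$ passes through $Z$ if and only if $D\le Z$. There are also fat point modules $F_M$ of multiplicity two, for $M\in\operatorname{Pic}^2X$, and $D$ passes through $F_M$ if and only if $D\in|M|$.*

Here a line "passes through" a module if the line module has a nonzero degree-preserving map to it.

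Suppose now that $\sigma$ is a *reflection*, that is, $\sigma=-1$ for some origin $o$. Write $L=\mathcal O(3o+\ell)$. The condition $L'\not\cong L$ says $2\ell\ne0$. We have $H\cong\mathcal O(8o)$ for every $\ell$, and in Weierstrass coordinates
$$H^0(H)=H^+\oplus H^-,\qquad H^+=\langle1,x,x^2,x^3,x^4\rangle,\quad H^-=\langle y,xy,x^2y\rangle .$$
Since $H^-$ has base points, there are two kinds of data. The datum is **even** if $W\subset H^+$, and **odd** if $W$ meets both summands nontrivially.

**Theorem B.**

1. *Every algebra (1) comes from an even datum in which $f$ is the quotient by $X[2]\times\langle\sigma\rangle$. The description of its line scheme in §1.1 follows, also in characteristic 3, and the 24 intersection points are nodes.*
2. *In characteristic zero, the line scheme of a general even datum is the union of a conic and a smooth irreducible curve of degree 18 and genus 16. They meet transversally in six points.*
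3. *The line scheme of a general odd datum is smooth and irreducible, of genus 21.*
4. *In characteristic zero, fix $(X,\sigma,W)$, even or odd. For all but finitely many $L$, the point scheme consists of twenty reduced points, each lying on exactly six lines.*

Let $\mathcal H\subset G(6,k^4\otimes k^4)$ be the locally closed determinantal scheme of relation spaces whose algebra has dimension 20 in degree 3. It contains the relation space of every quantum $\mathbb P^3$.

**Theorem C.** *In characteristic zero, the even data and the odd data give dense subsets of two distinct irreducible components of $\mathcal H$. Each has dimension $23=8+\dim PGL_4$. If $\ell$ has infinite order, then $\mathcal H$ is smooth at $R$ and $\dim HH^2(A)_0=8$.*

So the theorem of [CS2] is the most reducible case of Theorem A, and we determine the generic line scheme on a whole component containing the algebras (1).

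The general members of both components meet the criteria for genericity used in [CV], namely twenty distinct points and a one-dimensional line scheme. The conjectured description of the line scheme fails on both components. We do not exclude that it holds on some other component.

### 1.3. Sources of the methods

The idea of obtaining regular algebras as Koszul duals of quotients by normal quadrics is due to Shelton and Tingey [ST]. Lemma 2.1 is known, and we include a short proof. Proposition 2.4 is in the spirit of Polishchuk [P]. For the algebras (1), the ring $T$ below was described geometrically in [CS1, D]. Determinantal descriptions of elliptic secant varieties are classical (see [F]), and we prove the case we need.

If $L'\cong L$ is allowed, the construction gives Zhang twists of graded Clifford algebras. Work on components through graded Clifford algebras is announced in [I]. I have not seen it, and it may overlap with Theorem C.

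No computer calculation is used below.

## 2. Regularity

We often omit $\otimes$ between line bundles. We use the **pencil trick**: if $K\subset H^0(M)$ is two-dimensional and base-point-free, then
$$0\to M^{-1}N\to K\otimes N\to MN\to0$$
is exact. Hence $K\otimes H^0(N)\to H^0(MN)$ has kernel $H^0(M^{-1}N)$, and it is onto if $H^1(M^{-1}N)=0$.

### 2.1. The Koszul dual

Let $B=\bigoplus_{n\ge0}H^0(L_n)$ be the twisted homogeneous coordinate ring, where $L_n=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{n-1})^*L$. Its product is $ab=a\otimes(\sigma^m)^*b$ for $a\in B_m$. It is a domain with Hilbert series $(1+t)^2/(1-t)^2$.

**Lemma 2.1.** *$B$ is Koszul.*

*Proof.* For a line bundle $M$, consider the $B$-module $\Gamma(M)=\bigoplus_{n\geq0}H^0(ML_n)$. We have $\Gamma(M)_{\ge1}\cong\Gamma(\sigma_*(ML))(-1)$.

If $\deg M=2$, the pencil trick gives an exact sequence
$$0\to\Gamma(M^{-1})\to B^2\to\Gamma(M)\to0.$$
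The first term is $\Gamma(M_1)(-1)$ with $\deg M_1=2$. So $\Gamma(M)$ has a linear resolution.

If $\deg M=4$, choose disjoint effective divisors $D_1,D_2$ of degree 2 such that $P=M(-D_1-D_2)$ is nontrivial. Since $H^1(PL_n)=0$ for $n\ge0$, the sequence
$$0\to\Gamma(P)\to\Gamma(M(-D_1))\oplus\Gamma(M(-D_2))\to\Gamma(M)\to0$$
is exact. Its first term is $\Gamma(M_1)(-1)$ with $\deg M_1=4$. By induction on $i$, the group $\operatorname{Tor}_i^B(\Gamma(M),k)$ lies in degree $i$ for all $M$ of degree 4. Apply this to $B_{\ge1}\cong\Gamma(\sigma_*L)(-1)$. ∎

**Lemma 2.2.** *The space $W\subset B_2$ is spanned by a regular normal sequence. The algebra $\Lambda=B/(W)$ is Koszul and Frobenius, with Hilbert series $(1+t)^4$.*

*Proof.* Since $\sigma^*H\cong H$, we have $(\sigma^2)^*L\cong L$. Fix such an isomorphism. Then $\sigma^*$ induces a linear automorphism $b\mapsto\bar b$ of $B_2$ preserving $W$, and $B_1b=\bar bB_1$.

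Choose a basis $w_1,w_2$ of $W$ with $\bar w_1\in kw_1$. Then $w_1$ is normal and regular, and $w_2$ is normal modulo $w_1$. The divisor of $w_1$ is $\sigma$-stable and disjoint from that of $w_2$. So if $w_2b\in w_1B$ with $b$ homogeneous, then $b$ vanishes on the divisor of $w_1$, and $b\in w_1B$. Thus left multiplication by $w_2$ is injective on $B/(w_1)$. By normality and a dimension count, so is right multiplication.

This gives the Hilbert series. The quotient of a Koszul algebra by a regular normal element of degree 2 is Koszul [ST, Theorem 1.2], so $\Lambda$ is Koszul.

Finally, consider
$$0\to H^{-2}L_n\to W\otimes H^{-1}L_n\to L_n\to0 .$$
Its connecting map gives an injection $\partial:\Lambda_n\to H^1(H^{-2}L_n)$, and $\partial(bc)=\partial(b)\cup(\sigma^n)^*c$ for $b\in B_n$. For $n\le4$ we have $H^2L_n^{-1}\cong(\sigma^n)^*L_{4-n}$. By Serre duality, every nonzero $b\in\Lambda_n$ therefore has a nonzero product with some element of $\Lambda_{4-n}$. So $\Lambda$ is Frobenius. ∎

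By construction $A=\Lambda^!$. Hence $A$ is Koszul of global dimension 4, with Hilbert series $(1-t)^{-4}$. A Koszul algebra of finite global dimension is AS-Gorenstein if and only if its dual is Frobenius [S, Proposition 5.10]. Thus $A$ is AS-regular.

Put $T=B^!=k\langle V\rangle/(B_2^*)$, so $\dim T_n=4n$ for $n\geq1$. We have $T=A/(U)$, where $U=B_2^*/R=W^*\subset A_2$.

**Lemma 2.3.** *$U$ is spanned by a regular normal sequence in $A$.*

*Proof.* Let $C$ be Koszul with $C_1=V^*$, and let $w\in C_2$ be regular and normal. Then $C^!=(C/(w))^!/(\Omega)$, where $\Omega\in C_2^*$ satisfies $\Omega(w)=1$. Any $\xi\in C_3^*$ lies in both $C_2^*\otimes V$ and $V\otimes C_2^*$. Its image in $(C/(w))^!_3$ therefore gives an identity
$$\Omega\cdot\xi(w\,-)=\xi(-\,w)\cdot\Omega .$$
As $w$ is regular, both $\xi(w\,-)$ and $\xi(-\,w)$ run over all of $V$. So $\Omega$ is normal, and it is regular by comparison of Hilbert series. Apply this to $(C,w)=(B/(w_1),w_2)$ and to $(B,w_1)$. ∎

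### 2.2. A geometric model of $T$

Let $Y=\operatorname{Pic}^2X$. Choose $o\in X$, identify $X$ with $Y$ by $p\mapsto\mathcal O(p+o)$, and take the Poincaré bundle $\mathcal P=\mathcal O(\Delta+\{o\}\times Y)$ on $X\times Y$.

Its direct image $\mathcal E$ on $Y$ has fibre $H^0(M)$ at $M$. It is an extension of $\mathcal O(o)$ by $\mathcal O$, so it has rank 2 and degree 1. It is stable. Otherwise $\mathbb P(\mathcal E)=S^2X$ would contain a curve of negative self-intersection, which is impossible for a finite quotient of an abelian surface.

Define an automorphism $\nu$ of $Y$ by $\sigma^*\nu(M)=LM^{-1}$. By the seesaw principle, $\mathcal P\otimes(\sigma\times\nu)^*\mathcal P\cong L\boxtimes N_0$. Restriction to $\{p\}\times Y$ shows that $\deg N_0=2$. Put
$$N=N_0\otimes\nu^*\det\mathcal E^{-1},\qquad \Phi=N\otimes\nu^*(-),\qquad \mathcal E_n=\Phi^n\mathcal E .$$
Then $\mathcal E_n$ is stable of rank 2 and slope $n+\frac12$.

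Multiplication of sections gives a map $\mathcal E\otimes\nu^*\mathcal E\to H^0(L)\otimes N_0$, and hence
$$\rho:V\to\operatorname{Hom}(\mathcal E,\mathcal E_1).$$
On the fibre at $M$, $\rho(v)$ is the map $H^0(M)\to H^0(LM^{-1})^*$ given by $t\mapsto v(t\cdot-)$. In particular:

$(\dagger)$ If $0\ne t\in H^0(M)$ has divisor $D$, then the map $V\to\mathcal E_1|_M$, $v\mapsto\rho(v)t$, is onto with kernel $Q_D$.

**Proposition 2.4.** *The map $\rho$ extends to an isomorphism $T\cong\bigoplus_{n\ge0}\operatorname{Hom}(\mathcal E,\mathcal E_n)$. The product on the right is $ab=\Phi^m(b)\circ a$ for $a$ of degree $m$.*

*Proof.* Let $e_p\in V$ be evaluation at $p\in X$, defined up to a scalar. The tensors $e_p\otimes e_{\sigma p}$ span the relation space $B_2^*$ of $T$.

Identify $\mathcal E_1|_M$ with $H^0(\nu(M))$ up to a scalar. The image of $\rho(e_p)$ is then the line of sections vanishing at $\sigma p$. This line is killed by $\Phi(\rho(e_{\sigma p}))$. So $\rho$ extends to $T$.

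Both algebras have dimension $4n$ in degree $n\geq1$. By $(\dagger)$, the kernel of $\rho$ on $V$ is contained in $\bigcap_DQ_D=0$. It remains to show that the right side is generated in degree one.

The cone of the evaluation map $\operatorname{Hom}(\mathcal E,\mathcal E_1)\otimes\mathcal E\to\mathcal E_1$ is the image of $\mathcal E_1$ under the spherical twist along $\mathcal E$. This twist is an autoequivalence of $D^b(Y)$ [SeT], so the cone has endomorphism ring $k$. On a curve the cone splits as $\ker[1]\oplus\operatorname{coker}$. Therefore the cokernel is zero, and the kernel $\mathcal K$ is a simple bundle of rank 6 and degree 1.

Simple bundles on an elliptic curve are semistable, so $\operatorname{Ext}^1(\mathcal E_{-m},\mathcal K)=0$ for $m\ge1$. Hence the composition map
$$\operatorname{Hom}(\mathcal E,\mathcal E_1)\otimes\operatorname{Hom}(\mathcal E_{-m},\mathcal E)\to\operatorname{Hom}(\mathcal E_{-m},\mathcal E_1)$$
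is onto, as required. ∎

**Proposition 2.5.** *$A$ is a quantum $\mathbb P^3$.*

*Proof.* The bundles $\mathcal E_{-n}$ are stable with slopes tending to $-\infty$, so $(\mathcal E,\Phi)$ is ample in the sense of Artin and Zhang. By [AZ, Theorem 4.5], $T$ is left noetherian, and its finitely generated graded left modules modulo finite-dimensional ones form the category $\operatorname{coh}Y$. The opposite of $T$ is obtained by replacing $\sigma$ with $\sigma^{-1}$, so the same holds on the right.

The noetherian property lifts modulo homogeneous normal elements of positive degree [ATV, Lemma 8.2]. So $A$ is noetherian. By Lemma 2.3 and the Rees lemma, $T$ is AS-Gorenstein of injective dimension 2.

Let $P\neq0$ be a finitely generated graded left $T$-module, with associated sheaf $\mathcal F$. Its GK-dimension is 2, 1 or 0 according as $\mathcal F$ has positive rank, is nonzero torsion, or is zero. By local duality [Y], $\operatorname{Ext}^i_T(P,T)$ is the graded dual of $H_{\mathfrak m}^{2-i}(P)$, up to a shift. By [AZ, Proposition 7.2]:

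- $H^0_{\mathfrak m}(P)$ is finite-dimensional.
- For $n\ll0$, $H^1_{\mathfrak m}(P)_n=\operatorname{Hom}(\mathcal E_{-n},\mathcal F)$. Its dimension is twice the length of the torsion of $\mathcal F$.
- $H^2_{\mathfrak m}(P)=\bigoplus_n\operatorname{Ext}^1(\mathcal E_{-n},\mathcal F)$. It vanishes exactly when $\mathcal F$ is torsion.

Thus $P$ has grade $2-\operatorname{GKdim}P$, and $\operatorname{GKdim}\operatorname{Ext}^i_T(P,T)\le2-i$. The same holds for right modules. So $T$ is Auslander–Gorenstein and Cohen–Macaulay, since these properties may be checked on graded modules [L].

The two properties together lift modulo regular homogeneous normal elements of positive degree [L, Theorem 5.10], so $A$ has them. Finally, a connected graded Auslander-regular algebra is a domain [L, Theorem 4.8]. ∎

## 3. Proof of Theorem A

We use the following facts about a quantum $\mathbb P^3$ with relation space $R$.

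- Its line modules are the modules $A/QA$ with $Q\in G(2,V)$ and $R\cap(Q\otimes V)\ne0$. The scheme $\mathbb L$ is defined by the maximal minors of $R\to(V/Q)\otimes V$ [LS, Proposition 2.8], [SV2].
- Its point scheme is the zero scheme of $R$ in $\mathbb P(V^*)\times\mathbb P(V^*)$. The point $(s,t)$ corresponds to $A/s^\perp A$ [SV1].

### 3.1. Relations of rank two

View the points of $\mathbb P^7=\mathbb P(H^0(H)^*)$ as bilinear forms on $H^0(L)\times H^0(L')$. Embed $X$ in $\mathbb P^7$ by $H$, and let $\langle D\rangle$ be the linear span of an effective divisor $D$. Let $\Sigma\subset\mathbb P^7\setminus X$ be the subscheme defined by the $3\times3$ minors. Put
$$\mathbb S=\{(D,\xi):D\in S^2X,\ \xi\in\langle D\rangle\setminus X\}.$$
This is open in a $\mathbb P^1$-bundle over $S^2X$.

**Lemma 3.1.** *The projection $\mathbb S\to\Sigma$ is an isomorphism. For $(D,\xi)\in\mathbb S$, the form $\xi$ has rank two, with kernels $H^0(L(-D))$ and $H^0(L'(-D))$.*

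*Proof.* Let $(D,\xi)\in\mathbb S$. Both $H^0(L)$ and $H^0(L')$ restrict onto $D$, and $\xi$ is induced by a form $(a,b)\mapsto\xi(ab)$ on $\mathcal O_D$. The radical of this form is an ideal killed by $\xi$. It is zero because $\xi\notin X$. This proves the second assertion. Since $D$ is the base divisor of the left kernel, $\mathbb S\to\Sigma$ is injective.

Now let $\xi\in\Sigma$. Choose a two-dimensional subspace $K$ of its left kernel, with base divisor $D$. Then $\deg D\le2$. We have $H^1(L^{-1}L'(D))=0$, even when $D=0$, because $L\not\cong L'$. By the pencil trick,
$$K\cdot H^0(L')=H^0(H(-D)).$$
So $\xi\in\langle D\rangle$, and $\deg D=2$ because $\xi\notin X$. Thus $\mathbb S\to\Sigma$ is bijective, and $\Sigma$ is irreducible of dimension 3.

At a form of rank two, the tangent space to the locus of rank $\le2$ consists of the forms vanishing on the product of the two kernels. By the pencil trick,
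$$H^0(L(-D))\otimes H^0(L'(-D))\to H^0(H)$$
is injective. So the tangent space to $\Sigma$ has codimension 4 in $\mathbb P^7$, and $\Sigma$ is smooth.

The left kernels form a vector bundle on $\Sigma$. Its base scheme in $X\times\Sigma$ is finite over $\Sigma$ with all fibres of length 2, so it is flat. It defines a morphism $\Sigma\to S^2X$, and hence an inverse to $\mathbb S\to\Sigma$. ∎

### 3.2. Proof of A(2)

We use an elementary fact. Suppose that a map of vector bundles $\mathcal F\to\mathcal G$ has kernel of dimension at most one on every fibre. Then the zero scheme of $\mathcal O(-1)\to\mathcal G$ on $\mathbb P(\mathcal F)$ maps isomorphically to the scheme defined by the minors of size $\operatorname{rank}\mathcal F$. Indeed, locally the map is the direct sum of an identity matrix and a single column.

As $W$ has no base points, $\mathbb P(R)\cap X=\emptyset$. In particular $\mathbb P(R)$ contains no secant line $\langle D\rangle$. Apply the fact to $H^0(H|_D)^*\to W^*$ on $S^2X$. With Lemma 3.1 it gives
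$$C_f\cong\mathbb P(R)\cap\Sigma .$$

Next consider $R\to(V/Q)\otimes V$ on $G(2,V)$. By Lemma 3.1, if its kernel is nonzero then $Q=Q_D$ for a unique $D$, and the projectivized kernel lies in $\langle D\rangle\cap\mathbb P(R)$. So the kernel has dimension at most one. Therefore $\mathbb L$ is isomorphic to the incidence scheme
$$\{(Q,\xi)\in G(2,V)\times\mathbb P(R):\xi\in Q\otimes V\}.$$
This scheme projects isomorphically to $\mathbb P(R)\cap\Sigma$. Indeed, on the latter the $3\times3$ minors of $\xi$ vanish and the $2\times2$ minors generate the unit ideal. So the image of $\xi$ in $V$ is a subbundle of rank two, and it is the only possible $Q$.

The resulting isomorphism $C_f\to\mathbb L$ is $D\mapsto Q_D$. ∎

### 3.3. Proof of A(3)

Let $\pi:X\times X\to S^2X$ be the quotient map. The Vandermonde determinant gives
$$\pi^*C_f=(f\times f)^*\Delta_{\mathbb P^1}-\Delta .\tag{2}$$
Let $\eta$ be the class of $X\times\{o\}+\{o\}\times X$, so that $\eta^2=\eta\Delta=2$ and $\Delta^2=0$. The pullbacks of $C_f$, of the Plücker class, and of the canonical class are numerically $8\eta-\Delta$, $4\eta-\Delta$ and $-\Delta$. Hence
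$$\deg\mathbb L=\tfrac12(8\eta-\Delta)(4\eta-\Delta)=20,\qquad 2p_a-2=\tfrac12(8\eta-\Delta)(8\eta-2\Delta)=40 .$$
The effective divisor (2) has positive self-intersection on an abelian surface. So it is ample, and hence connected.

At $D=p+p'$ with $p\ne p'$, a local equation of $C_f$ is $f(t_1)-f(t_2)$. It is singular exactly when $f$ ramifies at both points. At $D=2p$, expand $f=\sum a_nt^n$, and use the coordinates $s_1=t_1+t_2$ and $s_2=t_1t_2$. The local equation is
$$\frac{f(t_1)-f(t_2)}{t_1-t_2}\equiv a_1+a_2s_1-a_3s_2\pmod{(s_1,s_2)^2}.$$
In both cases $C_f$ is singular exactly when $2D$ lies in a fibre.

The map $f$ is separable, since its degree is 8. So $C_f$ has finitely many singular points, and being a divisor it is reduced. Over the unbranched locus of $f$ it is the covering formed by the unordered pairs in the fibres. This gives the description of its components.

Each orbit of pairs is a regular graph on the eight sheets, and the valences add up to seven. So there are at most seven orbits. Equality means that every orbit is a perfect matching. Then the stabilizer of a sheet fixes all sheets, so the monodromy group acts regularly. For a regular action the orbit of $\{1,g\}$ is a matching exactly when $g^2=1$. This proves the last assertion. ∎

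### 3.4. Proof of A(4)

A pair $(s,t)$ is a zero of $R$ if and only if $s\cdot\sigma^*t\in W$. So point modules correspond to the divisors $Z=\operatorname{div}s$ contained in a fibre. There is a nonzero map $A/Q_DA\to A/s^\perp A$ if and only if $Q_D\subset s^\perp$, that is, $D\le Z$.

By Proposition 2.4, $F_M=\bigoplus_{n\ge0}\mathcal E_n|_M$ is a $T$-module with Hilbert series $2/(1-t)$. By $(\dagger)$, each nonzero homogeneous element generates all higher degrees, so $F_M$ is a fat point module. Again by $(\dagger)$, $Q_D$ kills a nonzero element of degree zero if and only if $D\in|M|$. ∎

### 3.5. End of the proof of A(1)

We show that $R$ determines the quartic $X\subset\mathbb P(V)$, the pencil $|W|$, and $\sigma$.

The lines $\mathbb P(Q_D)$, for $D\in C_f$, are secants of $X$ and are determined by $R$. A general point of $X$ lies on seven of them. A point outside $X$ lies on a unique quadric containing $X$, and this quadric contains every secant through the point. So the point lies on at most two secants, unless it is the vertex of one of the four quadric cones containing $X$.

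Thus $X$ is the only curve in the closure of the set of points lying on at least three of our lines. The lines then determine $C_f$, hence the general fibres of $f$, and hence $|W|$.

By Lemma 3.1, the rank two relation attached to $D$ lies in $Q_D\otimes Q_{\sigma(D)}$, so it determines $\sigma(D)$. A general point of $X$ is the only common point of two divisors in $C_f$. So $\sigma$ is determined. ∎

## 4. Proof of Theorem B

### 4.1. The exotic algebras

We use the following facts from [SS, §2] and [CS1, §7]. There are a smooth quartic elliptic curve $E\subset\mathbb P^3$ and a translation $\tau$ of $E$ such that, for $p\in E$ and $q=\tau(p)$,
$$p_0q_i-p_iq_0=\alpha_i(p_jq_k+p_kq_j),\qquad p_0q_i+p_iq_0=p_jq_k-p_kq_j .$$
Changing the sign of $p_0$ is a reflection $\iota$ of $E$. Changing the signs of two of $p_1,p_2,p_3$ gives the three nontrivial translations by $E[2]$.

Take $X=E$, $L=\mathcal O(1)$ and $\sigma=\iota\tau$, which is a reflection. For $p'=\sigma(p)$ the equations become
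$$p_0p'_i+p_ip'_0=\alpha_i(p_jp'_k+p_kp'_j),\qquad p_0p'_i-p_ip'_0=p_jp'_k-p_kp'_j .\tag{3}$$

**We first check that $L'\not\cong L$.** Since $E[2]$ acts freely, at most one coordinate vanishes at a point of $E$, and the plane section $Z=\{p_0=0\}$ is one $E[2]$-orbit. For $p\in Z$, (3) gives
$$2\alpha_ip_jp'_k=(1-\alpha_i)p_ip'_0 .$$
So no coordinate of $p'$ vanishes, and its orbit $\sigma(Z)$ spans $\mathbb P^3$. Thus $\sigma(Z)\notin|L|$.

**Next we identify the relations.** Choose square roots $a_i^2=\alpha_i$. Identify $V$ with $\langle y_0,\dots,y_3\rangle$ so that
$$e_p=\sum_m u_my_m,\qquad (u_0,u_1,u_2,u_3)=(-p_0,\ a_2a_3p_1,\ a_3a_1p_2,\ a_1a_2p_3).$$
Write $e_{\sigma p}=\sum v_my_m$. Then (3) says
$$u_jv_k+u_kv_j=-(u_0v_i+u_iv_0),\qquad u_jv_k-u_kv_j=-\alpha_i(u_0v_i-u_iv_0).$$
Equivalently, $e_p\otimes e_{\sigma p}-\sum_mu_mv_m\,y_m\otimes y_m$ lies in the span $R_{\rm ex}$ of the relations (1).

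Let $W$ be the span of the four sections $p_m\cdot\sigma^*p_m$. Then $W^\perp$ consists of the elements of $H^0(H)^*$ with no terms $y_m\otimes y_m$. So $W^\perp\subset R_{\rm ex}$, and $\dim W\ge2$.

The sign changes linearize $L$ for $E[2]$. They also linearize $L'$, because $\sigma$ commutes with $E[2]$. Each $p_m\cdot\sigma^*p_m$ is invariant. Now $H$ descends to a line bundle of degree 2 on $E/E[2]$, so $H^0(H)^{E[2]}$ is two-dimensional and base-point-free. Hence $W$ equals this space, and $W^\perp=R_{\rm ex}$.

The ratios of our four sections are also $\sigma$-invariant. So we have an even datum whose algebra is (1), and $f$ is the quotient by the group $G=E[2]\times\langle\sigma\rangle$ of order 8.

**Finally we read off the line scheme.** By (2), $\pi^*C_f$ is the sum of the graphs of the seven elements $g\ne1$ of $G$. The image of such a graph is the smooth curve $E/\langle g\rangle$, of Plücker degree $\frac12(8-\#\operatorname{Fix}g)$. So the three translations give quartic elliptic curves, and the four reflections give conics.

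The graphs of $g\neq g'$ meet over $\operatorname{Fix}(gg')$. This is empty unless exactly one of $g,g'$ is a reflection. In that case there are four transverse intersection points. They lie off the diagonal and are identified in pairs by $\pi$. This proves B(1).

The paper [CS2] uses left modules. This makes no difference, since $R_{\rm ex}$ is stable under exchanging the tensor factors.

### 4.2. General even data

Here $f=g(x)$, with $g:\mathbb P^1\to\mathbb P^1$ of degree 4. So $C_f=C_0+C_1$, where $C_0=|2o|$ is a conic. Since $\pi^*C_0+\Delta=(x\times x)^*\Delta_{\mathbb P^1}\equiv2\eta$, we have $\pi^*C_1\equiv6\eta$. As in §3.3, $C_1$ is connected of degree 18 and arithmetic genus 16, and $C_0\cdot C_1=6$.

A general $g$ has six simple critical points. These and the four branch points of $x$ have ten distinct images under $g$. By A(3), the singular points of $C_f$ are the six fibres of $x$ over the critical points of $g$. They lie on the smooth curve $C_0$, and hence also on $C_1$.

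Since $C_0\cdot C_1=6$, each of these intersections has multiplicity one. So the intersections are transverse and $C_1$ is smooth. This proves B(2).

### 4.3. General odd data

The divisors in $|H|=\mathbb P^7$ that contain some $2D$, with $D\in S^2X$, form a subvariety $\mathcal Z$ of dimension at most $2+3=5$.

Odd pencils are lines joining $|H^+|=\mathbb P^4$ to $|H^-|=\mathbb P^2$. These lines form an irreducible family of dimension 6. A point outside $|H^+|\cup|H^-|$ lies on exactly one of them. So the general line misses $\mathcal Z\setminus(|H^+|\cup|H^-|)$.

General members of $|H^+|$ and $|H^-|$ are reduced and disjoint. Hence the general line misses all of $\mathcal Z$ and has no base points. By A(3), $\mathbb L$ is then smooth and connected, of genus 21. This proves B(3).

### 4.4. Twenty points

Let $\Theta$ be the scheme-theoretic preimage of $|W|$ under addition $S^4X\times S^4X\to S^8X$. It is finite over $|W|\cong\mathbb P^1$ and étale over the reduced members. So it is a curve that is smooth outside a finite set. By §3.4, the point scheme is the fibre over $L$ of the map
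$$\Theta\to\operatorname{Pic}^4X,\qquad (Z,Z')\mapsto\mathcal O(Z).$$
By generic smoothness, for all but finitely many $L$ this fibre is finite and reduced, and lies over reduced members of $|W|$. It is cut out by six divisors of type $(1,1)$ in $\mathbb P^3\times\mathbb P^3$, so it has $\binom63=20$ points. Each corresponding $Z$ is reduced, so by A(4) it lies on $\binom42=6$ lines. ∎

## 5. Proof of Theorem C

In this section $k$ has characteristic zero, $\sigma$ is a reflection, and $\ell$ has infinite order. Then $\nu$ is translation by $-\ell$. The main step is the bound $\dim HH^2(A)_0\le8$.

**Lemma 5.1.** *Let $\epsilon=\pm1$.*

1. *If $c\in T_4$ and $cv=\epsilon vc$ for all $v\in V$, then $c=0$.*
2. *Let $\phi:T\to T$ be linear of degree 2, with $\phi(ab)=\phi(a)b+\epsilon^{\deg a}a\phi(b)$. Then $\phi(a)=ca-\epsilon^{\deg a}ac$ for some $c\in T_2$.*

*Proof.* Let $\mathbb T=\bigoplus_{n\in\mathbb Z}\mathbb T_n$, where $\mathbb T_n$ is the space of rational homomorphisms from $\mathcal E$ to $\mathcal E_n$. Give it the product of Proposition 2.4.

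Let $q\in\mathbb T$ be homogeneous. The polar divisor $Z_m$ of $\Phi^m(q)$ has degree independent of $m$. By stability, $\mathcal Hom(\mathcal E,\mathcal E_m)(-Z_m)$ is globally generated for $m\gg0$. So $aq\in T$ for some generically invertible $a\in T_m$. Thus $\mathbb T$ is a graded ring of fractions of $T$, and $\phi$ extends to it.

For $h\in k(Y)\subset\mathbb T_0$, put $h_n=h\circ\nu^n$. Then $qh=h_nq$ for $q\in\mathbb T_n$.

In (1), $c$ commutes with $\mathbb T_0$. So $(h_4-h)c=0$ for all $h$, and $c=0$.

In (2), the equality $\phi(hh')=\phi(h'h)$ gives
$$(h'_2-h')\phi(h)=(h_2-h)\phi(h').$$
So there is $c\in\mathbb T_2$ with $\phi(h)=(h_2-h)c=ch-hc$ for all $h$. The twisted derivation $\psi(a)=\phi(a)-ca+\epsilon^{\deg a}ac$ vanishes on $k(Y)$. Applying it to $qh=h_nq$ gives $(h_{n+2}-h_n)\psi(q)=0$. Hence $\psi=0$.

It remains to show that $c$ has no poles. If it has one, then since $\nu$ has infinite orbits there is a pole $M$ such that $\nu(M)$ is not a pole. For $v\in V$, both $\Phi(c)\circ v$ and
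$$\phi(v)=\Phi^2(v)\circ c-\epsilon\,\Phi(c)\circ v$$
are regular at $M$. So every $\Phi^2(v)\circ c$ is regular at $M$. By $(\dagger)$, the maps $\Phi^2(v)$ have no common kernel on the fibre at $M$. So $c$ is regular at $M$, a contradiction. ∎

**Lemma 5.2.** $\dim HH^2(B)_0\le2$.

*Proof.* This group classifies flat graded deformations $\tilde B$ of $B$ over $k[\delta]$, where $\delta^2=0$. By Nakayama's lemma $\tilde B$ is quadratic. Let $\tilde\Xi\subset(\mathbb P^3\times\mathbb P^3)_{k[\delta]}$ be the zero scheme of its quadratic relations.

The closed fibre of $\tilde\Xi$ is the scheme of rank one forms in $\mathbb P^7$. By Lemma 3.1 its points are those of $X$, embedded as the graph of $\sigma$. Its tangent space at $p$ is the annihilator of $H^0(L(-p))\cdot H^0(L'(-p))$, and this product equals $H^0(H(-2p))$ by the pencil trick. So the closed fibre is smooth.

Consider the point module $P=\bigoplus_{n\ge0}L_n|_p$ over $B$. The ring $B$ is noetherian, and its finitely generated graded modules modulo finite-dimensional ones form $\operatorname{coh}X$ [AV]. Under this equivalence a minimal free resolution of $P$ becomes a locally free resolution of $\mathcal O_p$. For $j\ge0$, the one-dimensional space $\operatorname{Hom}(B(-j),P)_0$ is unchanged by passing to sheaves. Therefore
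$$\operatorname{Ext}^2_B(P,P)_0=\operatorname{Ext}^2_X(\mathcal O_p,\mathcal O_p)=0 .$$
So $P$ lifts to a graded $\tilde B$-module flat over $k[\delta]$. The lift gives $k[\delta]$-points $\tilde p_0,\tilde p_1,\tilde p_2$ of $\mathbb P^3$ over $p,\sigma p,\sigma^2p$, with $(\tilde p_0,\tilde p_1)$ and $(\tilde p_1,\tilde p_2)$ in $\tilde\Xi$.

Locally, five equations of $\tilde\Xi$ define a smooth curve over $k[\delta]$. On this curve the other equations have the form $\delta g$, with $g$ a function on $X$. Every point lifts, so $g=0$. Hence $\tilde\Xi$ is smooth over $k[\delta]$.

The two projections embed $\tilde\Xi$ as two first-order deformations of $X\subset\mathbb P^3$. These differ by a section of the normal bundle. The section vanishes at every $\sigma p$, because $\tilde p_1$ lies on both deformations. So the two images are the same curve $\tilde X$, and $\tilde\Xi$ is the graph of an automorphism $\tilde\sigma$ of $\tilde X$.

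The natural map from $\tilde B$ to the twisted homogeneous coordinate ring of $(\tilde X,\mathcal O(1),\tilde\sigma)$ is a map of flat algebras and an isomorphism modulo $\delta$. So it is an isomorphism.

Thus first-order deformations of $(X,L,\sigma)$ map onto $HH^2(B)_0$. Since $d\sigma=-1$, the fixed point $o$ lifts uniquely, and then $\tilde\sigma=-1$ by rigidity. So these are the deformations of an elliptic curve with a line bundle, which form a space of dimension two. ∎

**Proposition 5.3.** $\dim HH^2(A)_0\le8$.

*Proof.* Let $\theta=\sum v_a\otimes v_a^*\in V\otimes V^*$ be the canonical tensor. Let $P$ and $P'$ be graded bimodules over $A$ and $\Lambda$ respectively, or over $T$ and $B$ respectively. Define a complex by
$$\mathsf K(P,P')^i=P_i\otimes P'_i,\qquad dz=\theta z-(-1)^iz\theta .$$
By the Koszul bimodule resolution [V], $\mathsf K(A,\Lambda)$ computes $HH^*(A)_0$, and $\mathsf K(T,B)$ computes $HH^*(B)_0$. Let $J=\ker(A\to T)$. It suffices to show
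$$\dim H^2\mathsf K(J,\Lambda)=6,\qquad \dim H^2\mathsf K(T,\Lambda)\le2 .$$

*The first group.* Since $\sigma^2=1$, we may take $b\mapsto\bar b$ to be the involution $\overline{st}=ts$ of $B_2$. Then $sb=\bar bs$ for $s\in B_1$. Give $U=W^*$ the dual involution.

Let $\Omega\in U$ and $v\in V$. The map $W\otimes B_1\to B_3$ is injective by the pencil trick. So there is $\xi\in B_3^*$ with $\xi(ws)=\bar\Omega(w)s(v)$ for all $w\in W$ and $s\in B_1$. Then $\xi(sw)=\Omega(w)s(v)$. As in Lemma 2.3, this gives $v\Omega=\bar\Omega v$ in $A$. Since $\dim J_3=20-12=8$, it follows that $U\otimes V\cong J_3$.

The complex $\mathsf K(J,\Lambda)$ starts in degree 2, with $U\otimes\Lambda_2$. There $dz=(\bar z-z)\theta$, where the bar acts on both factors. Right multiplication by $\theta$ is injective on this space, because $U\otimes V\cong J_3$ and $\Lambda$ is Frobenius. So $H^2$ is the space of invariants in $U\otimes\Lambda_2$.

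In the even case the $\pm1$ eigenspaces of $U$ and $\Lambda_2$ have dimensions $(2,0)$ and $(3,3)$. In the odd case they have dimensions $(1,1)$ and $(4,2)$. In both cases the invariants have dimension 6.

*The second group.* Choose a basis $w_1,w_2$ of $W$ consisting of eigenvectors. Each commutes or anticommutes with $B_1$. By Lemma 2.2 there is an exact sequence of bimodules
$$0\to Bw_1w_2\to Bw_1\oplus Bw_2\to B\to\Lambda\to0 .$$
Lemma 5.1(1) says that $H^4\mathsf K(T,Bw_1w_2)=0$.

Let $w=w_i$, with $ws=\epsilon sw$ for $s\in B_1$. A 3-cochain of $\mathsf K(T,Bw)$ has the form $\sum\phi(v_a)\otimes v_a^*w$, with $\phi:V\to T_3$. Its differential is
$$\sum_{a,b}\bigl(v_a\phi(v_b)+\epsilon\,\phi(v_a)v_b\bigr)\otimes v_a^*v_b^*w .$$
This vanishes exactly when $\phi$ extends to a twisted derivation of $T$ as in Lemma 5.1(2). The coboundaries correspond to the inner twisted derivations. So $H^3\mathsf K(T,Bw)=0$.

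Consequently $H^2\mathsf K(T,B)\to H^2\mathsf K(T,\Lambda)$ is onto, and Lemma 5.2 finishes the proof. ∎

*Proof of Theorem C.* The tangent space to $\mathcal H$ at $R$ consists of the maps $\phi:R\to A_2$ for which
$$\phi\otimes1-1\otimes\phi:(R\otimes V)\cap(V\otimes R)\to A_3$$
vanishes. These are the 2-cocycles of $\mathsf K(A,\Lambda)$. Since $d\theta=0$, the coboundaries have dimension at most 15. By Proposition 5.3, $\dim T_R\mathcal H\le23$.

Now fix the parity and vary the following, where the numbers are dimensions:

- a curve $X$ in Legendre form (1);
- a point $\ell\notin X[2]$ (1);
- a pencil in an open subset of $G(2,5)$ or of $\mathbb P^4\times\mathbb P^2$ (6);
- an isomorphism $\mathbb P(H^0(L)^*)\cong\mathbb P^3$ (15).

This gives an irreducible variety of dimension 23 mapping to $\mathcal H$. The fibres are finite by §3.5, since a pair $(X,\sigma)$ has only finitely many isomorphisms with Legendre models. So the closure of the image is irreducible of dimension 23.

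Data with $\ell$ of infinite order exist in characteristic zero. At such a point the tangent space bound shows that $\mathcal H$ is smooth of dimension 23, and that this closure is the unique component through the point. All the inequalities above are then equalities, so $\dim HH^2(A)_0=8$.

Finally, the even and odd images are constructible, and they are disjoint by A(1). So their closures are distinct. ∎
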